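\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sT}{\mathcal{T}}

\begin{document}
\title{A Short Proof that the Unknotting Problem is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hass, Lagarias and
Pippenger that the {\sc unknotting problem} belongs to {\bf NP}. The same
argument covers the {\sc splitting problem} for links. The original proof
depends on the vertex surface theorem of W.~Jaco and J.~L.~Tollefson. We prove
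directly that a splitting sphere of lexicographically least weight is determined,
up to scale, by the types of normal disks that it uses. This takes one disk
swap and a cycle-cancelling argument in a graph.
\end{abstract}

\section{Introduction}

A knot is a simple closed polygon in space, and it is {\em trivial} if it can be
deformed into a plane without passing through itself. We are concerned with how
quickly one can check a proof that a knot, given by a diagram, is trivial.

\begin{tabbing}
{\em Question:} \= \kill
{\em Problem:} \> UNKNOTTING PROBLEM \\
{\em Instance:} \> A link diagram $\sD$ with $n$ crossings. \\
{\em Question:} \> Does $\sD$ depict a single, trivial knot?
\end{tabbing}

Our aim is a simple proof of the main theorem of Hass, Lagarias and Pippenger
\cite{HLP}.

\begin{theorem}\label{knotnp}
The {\sc unknotting problem} belongs to {\bf NP}.
\end{theorem}

We deduce it from their second theorem, which we also prove. A link is
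{\em splittable} if some 2-sphere disjoint from it has components of the link on
both sides.

\begin{tabbing}
{\em Question:} \= \kill
{\em Problem:} \> SPLITTING PROBLEM \\
{\em Instance:} \> A link diagram $\sD$ with $n$ crossings. \\
{\em Question:} \> Does $\sD$ depict a splittable link?
\end{tabbing}

\begin{theorem}\label{linknp}
The {\sc splitting problem} belongs to {\bf NP}.
\end{theorem}

In both cases the certificate has $O(n)$ bits and is checked by solving one
system of linear equations. Trying all certificates recovers the deterministic
time bound $2^{O(n)}$ of \cite{HLP}. The new argument is in
Section~\ref{vertex}. The remaining steps are standard, and we include their
proofs.

\section{Historical Background}

Normal surfaces originate with Kneser \cite{Kn}. Haken \cite{Ha} encoded them as
integer solutions of linear equations, and so decided unknottedness and
splittability; see also Schubert \cite{Sc}. A solution of polynomial length can
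describe exponentially many disks, which makes it hard to check that the surface
is connected. Hass, Lagarias and Pippenger \cite{HLP} saw that for a
{\em vertex solution}, one on an extreme ray of the solution cone, linear algebra
both bounds the size and certifies connectedness. Our certificate is a variant
of theirs.

The difficult step is to show that the required surface occurs at a vertex. For
this \cite{HLP} quotes Jaco and Tollefson \cite[Theorem~5.2, Corollary~6.4]{JT},
who build on Jaco and Oertel \cite{JO}. Suh \cite{Suh} gives a streamlined
version of their argument for disks. It has two parts. First, if $F$ is not a
vertex surface, one writes a multiple of $F$ as a Haken sum, minimizes the number
of double curves, and studies chains of disk patches, in order to find an
exchange surface that does not cut off two normally isotopic disks. Second, one
simplifies this exchange surface until a swap contradicts the minimality of $F$.

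There are other routes to Theorem~\ref{knotnp}. One can combine Haken's theorem
on fundamental disks with the orbit-counting algorithm of Agol, Hass and Thurston
\cite{AHT}. Ivanov \cite{Iv} certifies boundary reducibility by extending his
work on 3-sphere recognition. One can also crush normal spheres and disks
\cite{JR}, as Schleimer \cite{Sl} does with spheres to certify the 3-sphere.
Lackenby \cite{La} proves a polynomial bound on Reidemeister moves, using
\cite{JT} among other tools. A recent preprint of Musick \cite{Mu} claims a
polynomial-time algorithm; we have not verified that claim and do not use it.

The work closest to ours is \cite{JT}. The existence of a splitting sphere at a
vertex is their result, and Lemma~\ref{band} is modelled on their criterion in
terms of exchange annuli \cite[Theorem~4.1]{JT}. Swapping disks across an annulus
is a classical device. What we believe to be new is the way both parts of their
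argument are bypassed. We find the annuli as cycles in a graph, so no Haken sum
is ever formed. We then need only that two disks have equal normal coordinates,
and this follows quickly from a lexicographic choice of weight.

\section{Knots and Links}\label{facts}

We work piecewise-linearly in $\bS^3$. A link diagram is given as a 4-valent
plane graph, with the cyclic order of the edges and the overpassing strand
recorded at each vertex, together with any crossing-free circles. Apart from
general position, collars and the classification of surfaces, we assume only the
following textbook facts; see \cite{Ro} for the topological background and
\cite[Section~3.3]{Sj} for the last item.
\begin{enumerate}
\item A closed connected surface in $\bS^3$ is orientable, and its complement has
two components.
\item A knot that bounds an embedded disk is trivial. The two boundary curves of
an embedded annulus are equivalent knots; we call each a {\em parallel} of the
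other.
\item Up to isotopy in its complement, a knot has just one parallel with which it
has linking number zero.
\item Gaussian elimination finds a basis for the kernel of an integer matrix in
time polynomial in the binary length of the matrix.
\end{enumerate}

\section{Unknottedness Criterion}

The following known criterion (see, for example, \cite{So}) lets us work with
closed surfaces only.

\begin{lemma}\label{double}
Let $K'$ be a parallel of a knot $K$ with linking number zero. Then $K$ is
trivial if and only if $K\cup K'$ is splittable.
\end{lemma}
\paragraph{Proof.}
If $K$ is trivial, then $K\cup K'$ is the two-component unlink, by Fact~3.
Conversely, let a sphere $S$ separate $K$ from $K'$, and make it transverse to an
annulus $A$ that they bound. The circles of $S\cap A$ separate $K$ from $K'$ in
$A$, so one of them is a core of $A$. This circle is a parallel of $K$ and bounds
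a disk in $S$. By Fact~2, $K$ is trivial. \done

\section{Normal Surfaces}\label{normal}

Fix a simplicial triangulation $\sT$ of $\bS^3$ with $t$ tetrahedra, a link $L$
in its 1-skeleton, and a simple edge path $\gamma$ with both ends on $L$. Closed
surfaces are assumed to miss the vertices and to cross the edges transversely.

The {\em weight} of a surface $F$ is the vector $\bw(F)=(|F\cap e|)_e$, indexed
by the edges of $\sT$. We number the edges and compare such vectors
lexicographically. This order is invariant under translation, extends the
coordinatewise order, and well-orders the nonnegative integer vectors. An integer
vector is {\em odd} or {\em even} according to the sum of its entries on the
edges of $\gamma$. An {\em odd sphere} is an embedded sphere that misses $L$ and
has odd weight; equivalently, it misses $L$ and separates the ends of $\gamma$. A
{\em least sphere} is an odd sphere whose weight is smallest among all odd
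spheres.

A closed surface $F$ is {\em normal} if it is transverse to the faces and meets
each tetrahedron in disjoint disks, called {\em pieces}, each of which is a
triangle cutting off one vertex or a quadrilateral separating two vertices from
the other two. There are seven {\em types} of piece in each tetrahedron, and
$\bv(F)\in\ZZ^{7t}$ lists the number of pieces of each type. Disjointness forces
the {\em quadrilateral condition}: each tetrahedron contains at most one type of
quadrilateral.

The sides of the pieces are called {\em arcs}. The arcs that cut off a given
corner of a given face form a {\em stack}. Counting a stack from the two
tetrahedra that share the face shows that $\bz=\bv(F)$ satisfies an equation
$z_i+z_j=z_k+z_l$. These are the {\em matching equations}, one for each corner of
each face.

Conversely, let $\bv$ be a nonnegative integer solution that satisfies the
quadrilateral condition. Place $v_i$ disjoint pieces of each type $i$, with
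straight sides, and with corners evenly spaced along each edge of their
tetrahedron. The matching equations make the two sets of arcs on each face
coincide. So the pieces form a normal surface $F$ with $\bv(F)=\bv$.

Weight and Euler characteristic are linear in $\bv(F)$. For each edge $e$ choose
a tetrahedron containing it, and let $w_e(\bz)$ be the sum of $z_i$ over the
types in that tetrahedron that meet $e$. If type $i$ has $s_i$ sides, put
\[
\chi(\bz)=\sum_e w_e(\bz)-\frac12\sum_i s_iz_i+\sum_i z_i .
\]
Then $w_e(\bv(F))=|F\cap e|$ and $\chi(\bv(F))=\chi(F)$.

The next lemma is Kneser's normalization argument.

\begin{lemma}\label{kneser}
If there is an odd sphere, then there is a normal least sphere.
\end{lemma}
\paragraph{Proof.}
Take a least sphere $S_0$ transverse to the faces. Some component $G$ of its
intersection with the 2-skeleton contains an odd number of points of $\gamma$.
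For each tetrahedron $T$, the set $G\cap\partial T$ consists of disjoint circles,
each meeting an edge. Span them by disjoint disks that cut $T$ into balls, and
let $S$ be the union of all these disks. Then $S$ is a regular neighborhood of
$G$ in $S_0$ with its boundary circles capped off. That neighborhood is connected
and planar, so $S$ is a sphere. It meets the 1-skeleton exactly where $G$ does,
so it is again a least sphere.

Suppose that one of the disks $P\subset T$ meets an edge $e$ twice. Choose $P$
and the two points so that the segment $b\subset e$ between them is as short as
possible. Any other disk in $T$ has $P$ on one side, so it meets $b$ an even
number of times. By the choice of $b$, the interior of $b$ therefore misses $S$.
Join the ends of $b$ by a path $a$ in $P$. The circle $a\cup b$ lies on the
boundary of one of the balls, and bounds a disk properly embedded in that ball.
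Pushing $S$ across this disk removes two points of $S\cap e$ and changes nothing
else on the 1-skeleton. This contradicts minimality.

Thus each circle meets each edge at most once. It traces a cycle in the dual
graph $K_4$ of $\partial T$, so its disk is a triangle or a quadrilateral. \done

\section{Least Spheres and Vertex Solutions}\label{vertex}

Throughout this section $S$ is a normal least sphere. A {\em gap} is a closed
segment of an edge between consecutive points of $S$. A {\em rectangle} is the
closed region of a face between consecutive arcs of a stack; its other two sides
are gaps. Let $\Gamma$ be the graph whose nodes are the gaps, in which each
rectangle joins its two gaps. A {\em band} is the union of the rectangles of a
simple cycle of $\Gamma$.

\begin{lemma}\label{band}
A band $W$ is an embedded annulus with $W\cap S=\partial W$. The two disjoint
disks $X,Y\subset S$ bounded by $\partial W$ leave $W$ on the same side, and they
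contain equally many pieces of each type.
\end{lemma}
\paragraph{Proof.}
Since $W\setminus S$ is connected, $W$ lies in the closure $B$ of one component
of $\bS^3\setminus S$. A point of $S$ is an end of at most one gap in $B$, and an
arc is a side of at most one rectangle in $B$. Hence $W$ is an annulus or a
M\"obius band, properly embedded in $B$. A M\"obius band and a disk of $S$ would
form a projective plane in $\bS^3$, so $W$ is an annulus.

Its boundary cuts $S$ into two disks $X,Y$ and an annulus $R$, each a union of
pieces. The interior of $R$ is connected and misses the sphere $X\cup W\cup Y$,
so it lies on one side of that sphere. Thus the same side of $W$ faces $R$ at
both boundary circles. The other side, which we call the {\em inner} side, faces
both $X$ and $Y$.

Push $W$ slightly to its inner side, sliding its boundary along $S$. This gives
an annulus $W'\subset B$ that misses the 1-skeleton. It cuts off disks
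$X'\subset X$ and $Y'\subset Y$, whose weights $\bx$ and $\by$ count the points
of the 1-skeleton in the interiors of $X$ and $Y$. The sphere $X'\cup W'\cup Y'$
misses $L$. Its weight $\bx+\by$ is less than $\bw(S)$, because the points on
$\partial W$ have been lost. So $\bx+\by$ is even.

Now replace the disk $Y'$ of $S$ by the disk $W'\cup X'$, with its interior
pushed slightly off $S$ into $B$. The result is an embedded sphere that misses
$L$ and has the odd weight $\bw(S)+\bx-\by$. Minimality gives $\bx\ge\by$. By
symmetry $\by\ge\bx$, so $\bx=\by$.

It remains to pass from weights to types. Let $e$ be an edge of a tetrahedron
$T$. Each point of $S\cap e$ is a corner of exactly one piece in $T$. So the
number of pieces of $X$ in $T$ that meet $e$ is $x_e$ plus the number of gaps of
$W$ on $e$ along which $T$ lies on the inner side of $W$. The count for $Y$ is
the same. Label the vertices of $T$ so that any quadrilaterals of $S$ in $T$
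separate $1,2$ from $3,4$. Let $d_1,\dots,d_4$ and $d$ be the differences between
$X$ and $Y$ in the numbers of triangles at each vertex and of quadrilaterals. The
six edges give
\[
d_1+d_2=0,\qquad d_3+d_4=0,\qquad d_i+d_j+d=0\quad(i=1,2;\ j=3,4).
\]
The last four equations give $d_1=d_2$ and $d_3=d_4$, so all five differences
vanish. \done

\begin{theorem}\label{rigid}
Let $\bz\in\RR^{7t}$ satisfy the matching equations and vanish on every type that
does not occur in $S$. Then $\bz$ is a multiple of $\bv(S)$.
\end{theorem}
\paragraph{Proof.}
Call a real function $f$ on the pieces of $S$ a {\em lift} of $\bz$ if, for each
type $i$, its values on the pieces of type $i$ add up to $z_i$. Lifts exist by
hypothesis. We must find a constant one.

Choose a transverse direction for each face. For an arc $a$, let $\delta f(a)$ be
the jump in $f$ on crossing $a$ in that direction. If $a_1,\dots,a_m$ is a stack,
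numbered from its corner, then its matching equation says that
\begin{equation}\label{stack}
\delta f(a_1)+\dots+\delta f(a_m)=0 .
\end{equation}
For the rectangle $r$ between $a_j$ and $a_{j+1}$, put
\[
c_f(r)=\delta f(a_1)+\dots+\delta f(a_j),
\]
and call $r$ {\em active} if $c_f(r)\ne0$. Choose a lift $f$ with the fewest
active rectangles.

We claim that no gap is a side of exactly one active rectangle. Let $g$ be a gap
on an edge $e=uu'$. At each point of $S\cap e$, the jumps of $f$ met on going
once around $e$ add up to zero. Sum these relations over the points between $u$
and $g$, and group the terms by face. Up to sign, a face containing $e$
contributes the sum of $\delta f(a)$ over its arcs that end between $u$ and $g$.
In that face, going from $u$ to $u'$, one meets the stack at $u$ and then, in
reverse order, the stack at $u'$. By (\ref{stack}), the contribution is zero if
$g$ lies between the two stacks, and is $\pm c_f(r)$ if $g$ is a side of a
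rectangle $r$ in the face. Hence
\[
\sum_{r\supset g}\pm\, c_f(r)=0,
\]
which proves the claim.

Suppose that some rectangle is active. By the claim, the active rectangles
contain a simple cycle of $\Gamma$. Let $W$ be its band, and take $X,Y$ from
Lemma~\ref{band}. Let $h$ equal $1$ on the pieces of $X$, $-1$ on those of $Y$,
and $0$ elsewhere. By the lemma, $f+\lambda h$ is a lift of $\bz$ for every real
$\lambda$. The function $h$ jumps only across the arcs of $\partial W$. These
fall into disjoint pairs, one pair for each rectangle of $W$. The two jumps in a
pair are $+1$ and $-1$, because $X$ and $Y$ leave $W$ on the same side. Therefore
$c_h=\pm1$ on the rectangles of $W$, and $c_h=0$ on all others. A suitable
$\lambda$ now makes one rectangle of $W$ inactive and creates no new active
rectangle. This contradicts the choice of $f$.

So $c_f=0$, and with (\ref{stack}) this shows that every jump of $f$ is zero.
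Since $S$ is connected, $f$ is constant. \done

\section{Triangulations}

Our surfaces simply avoid the edges of $L$, so there is no need to remove a
neighborhood of the link.

\begin{lemma}\label{tri}
From a connected link diagram with $n\ge1$ crossings one can construct, in
polynomial time, a simplicial triangulation of $\bS^3$ with $O(n)$ tetrahedra
whose 1-skeleton contains the link that it depicts.
\end{lemma}
\paragraph{Proof.}
The diagram is the 1-skeleton of a cell decomposition of the 2-sphere. Two
barycentric subdivisions give a simplicial complex $\Sigma$ with $O(n)$
triangles, in which each edge of the diagram is a path of four edges. Divide
$\Sigma\times[0,1]$ into the prisms over these triangles, and attach a ball to
each boundary sphere. This is a regular cell decomposition of $\bS^3$.

Draw the diagram in $\Sigma\times\{0\}$. At each crossing $c$, let $a$ and $b$ be
the neighbors of $c$ in $\Sigma$ along the overpassing strand, and reroute that
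strand along
\[
(a,0),\ (a,1),\ (c,1),\ (b,1),\ (b,0).
\]
This puts the link in the 1-skeleton. One more barycentric subdivision gives the
triangulation. \done

\section{Certifying Splittability and Unknottedness}

A disconnected diagram depicts a splittable link, and a single circle does not.
For any other diagram, the verifier constructs $\sT$ and $L$ by Lemma~\ref{tri}
and proceeds as follows.

\paragraph{Splitting Certificate.}
\begin{enumerate}
\item Guess a simple edge path $\gamma$ with both ends on $L$, and a set $I$ of
types containing at most one quadrilateral type from each tetrahedron.
\item Solve the matching equations with $z_i=0$ for all $i\notin I$. Check that
the solutions form a line spanned by a nonnegative vector. Let $\bv$ be the
smallest nonzero nonnegative integer vector on this line.
\item Check that $w_e(\bv)=0$ for every edge $e$ of $L$, that
$\sum_{e\subset\gamma}w_e(\bv)$ is odd, and that $\chi(\bv)>0$.
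\end{enumerate}

\paragraph{Proof of Theorem~\ref{linknp}.}
The guess is a set of edges and a set of types, so it has $O(n)$ bits. The checks
take polynomial time, by Fact~4 and Euclid's algorithm.

Suppose that they succeed. Then $\bv=\bv(F)$ for a normal surface $F$ that misses
$L$ and has odd weight. Some component $F_0$ of $F$ has odd weight. The vector
$\bv(F_0)$ solves the system in step~2, so it is a positive multiple of $\bv$.
Hence $\chi(F_0)>0$, and $F_0$ is a sphere by Fact~1. It separates the ends of
$\gamma$, so $L$ is splittable.

Conversely, suppose that a sphere splits $L$. Let $\gamma$ join two vertices of
$L$ on opposite sides of it. By Lemma~\ref{kneser} there is a normal least sphere
$S$. Let $I$ be the set of types that occur in $S$. By Theorem~\ref{rigid},
step~2 succeeds, and $\bv(S)=m\bv$ for a positive integer $m$. The three
conditions in step~3 hold for $m\bv$, and therefore for $\bv$. \done

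\paragraph{Proof of Theorem~\ref{knotnp}.}
Trace the strands of $\sD$, and reject unless it depicts a single knot $K$.
Accept if $n=0$. Otherwise draw a second strand alongside the first. This depicts
$K$ with a parallel, and their linking number is the sum $\omega$ of the signs of
the crossings of $\sD$. Insert $|\omega|\le n$ full twists between the two
strands to make the linking number zero. The new diagram has at most $6n$
crossings. By Lemma~\ref{double}, its link is splittable exactly when $K$ is
trivial. Now apply Theorem~\ref{linknp}. \done

\section{Conclusion}

Part of the brevity of Section~\ref{vertex} comes from treating only spheres in
$\bS^3$, which is all that Theorems~\ref{knotnp} and~\ref{linknp} require. The
results of \cite{JT} also cover disks, and systems of spheres and disks, in other
3-manifolds. We have not reproved those results, nor the {\bf PSPACE} bound for
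knot genus in \cite{HLP}. The proof of Theorem~\ref{rigid} uses only the
connectedness of $S$ and the conclusion of Lemma~\ref{band}, so it is natural to
ask which other vertex surface theorems can be obtained in the same way.

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston, The computational complexity of
knot genus and spanning area, {\em Trans. Amer. Math. Soc.} 358 (2006),
3821--3850.

\bibitem{Ha} W. Haken, Theorie der Normalfl\"achen, {\em Acta Math.} 105 (1961),
245--375.

\bibitem{HLP} J. Hass, J. C. Lagarias and N. Pippenger, The computational
complexity of knot and link problems, {\em J. ACM} 46 (1999), 185--211;
arXiv:math/9807016.

\bibitem{Iv} S. V. Ivanov, The computational complexity of basic decision
problems in 3-dimensional topology, {\em Geom. Dedicata} 131 (2008), 1--26.

\bibitem{JO} W. Jaco and U. Oertel, An algorithm to decide if a 3-manifold is a
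Haken manifold, {\em Topology} 23 (1984), 195--209.

\bibitem{JR} W. Jaco and J. H. Rubinstein, 0-efficient triangulations of
3-manifolds, {\em J. Differential Geom.} 65 (2003), 61--168.

\bibitem{JT} W. Jaco and J. L. Tollefson, Algorithms for the complete
decomposition of a closed 3-manifold, {\em Illinois J. Math.} 39 (1995),
358--406.

\bibitem{Kn} H. Kneser, Geschlossene Fl\"achen in dreidimensionalen
Mannigfaltigkeiten, {\em Jahresber. Deutsch. Math.-Verein.} 38 (1929), 248--260.

\bibitem{La} M. Lackenby, A polynomial upper bound on Reidemeister moves,
{\em Ann. of Math.} 182 (2015), 491--564.

\bibitem{Mu} C. Musick, Locally minimal bridge presentations of knots,
arXiv:2609.06492 (2026).

\bibitem{Ro} D. Rolfsen, {\em Knots and Links}, Publish or Perish, 1976.

\bibitem{Sl} S. Schleimer, Sphere recognition lies in NP, {\em Proc. Sympos. Pure
Math.} 82 (2011), 183--213.

\bibitem{Sj} A. Schrijver, {\em Theory of Linear and Integer Programming}, Wiley,
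1986.

\bibitem{Sc} H. Schubert, Bestimmung der Primfaktorzerlegung von Verkettungen,
{\em Math. Z.} 76 (1961), 116--148.

\bibitem{So} H. Solak, Notes on unknotting algorithms using normal surface
theory, arXiv:2311.03693 (2023).

\bibitem{Suh} C.-H. Suh, The unknotting problem and normal surface Q-theory,
arXiv:1009.1500 (2010).

\end{thebibliography}
\end{document}
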